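\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}[1]{\mathcal{M}(#1)}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}
\title[A short proof of the commensurability theorem]{A short proof of the
commensurability theorem for geometric subgroups of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact surface, orientable or not, which may have punctures and
boundary. Stukow determined when two generic, possibly disconnected,
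subsurfaces of $M$ give commensurable subgroups of the mapping class group. We
give a short proof of his theorem. It rests on one observation: a nontrivial
power of a Dehn twist can be supported in a generic subsurface only if the
twisting circle can be isotoped into that subsurface. The same argument covers
subsurfaces with common components and identifies the commensurator of a
geometric subgroup.
\end{abstract}

\maketitle

\section{Introduction}
Let $M$ be a compact connected surface with a finite, possibly empty, set of
punctures in its interior. Its \emph{mapping class group} $\M{M}$ is the group
of path components of the group of diffeomorphisms that fix $\partial M$
pointwise, permute the punctures, and preserve orientation if $M$ is
orientable. The inclusion $i\colon N\to M$ of a subsurface, possibly
disconnected, gives the \emph{geometric subgroup}
\[G(N)=i_*(\M{N}),\]
which consists of the classes having a representative supported in $N$.

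Two subgroups are \emph{commensurable} if their intersection has finite index
in each. The \emph{commensurator} $\Comm(H)$ of $H\leq\M{M}$ consists of those
$f\in\M{M}$ for which $fHf^{-1}$ is commensurable with $H$.

Our purpose is to give a short proof of the main theorem of Stukow
\cite[Theorem 6.3]{St}. It says that if two generic subsurfaces have no common
component, then their geometric subgroups are commensurable exactly when they
are virtually abelian and have the same basic circles. Write $\C(N)$ for the
set of generic two-sided circles that can be isotoped into $N$. We show that
\begin{itemize}
\item a twist $t_a$ has a nonzero power in $G(N)$ exactly when $a\in\C(N)$ --
Proposition \ref{prop:key};
\item $\C(N)$ is a complete invariant of the commensurability class of $G(N)$,
with no restriction on common components -- Theorem \ref{thm:general};
\item Stukow's theorem and his description of the commensurator follow at once
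-- Theorems \ref{thm:main} and \ref{thm:comm}.
\end{itemize}
The prerequisites are standard facts about curves and geodesics on surfaces and
the mapping class groups of seven small surfaces (Proposition
\ref{prop:small}). No result of \cite{St} is used.

Connected subsurfaces of orientable surfaces with $i_*$ injective were treated
by Paris and Rolfsen \cite{PR}, and stabilisers of multicurves by Paris
\cite{Paris}. The proof of the general case in \cite{St} computes the kernel of
$i_*$, factorises mapping classes that have two different supports, cancels
common components, removes Klein bottles, and then isotopes the two subsurfaces
into complementary position. It also depends on the formula of \cite{StTw} for
intersection numbers of twisted circles on nonorientable surfaces. We need none
of these steps, because we read an invariant off a single subsurface instead of
comparing two.

Several ingredients are borrowed. Testing commensurability on powers of twists
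is the method of \cite{PR,St}, and enlarging $M$ in order to see boundary
twists is a device of \cite{PR}. Lemmas \ref{lem:cross} and \ref{lem:twist} are
variants of known statements (\cite[Propositions 3.4 and 3.3]{PR},
\cite[Sections 3 and 4]{StTw}, \cite[Proposition 3.10]{St}). We prove both
directly, the second by Nielsen's classical method of lifting to the universal
cover. The case of Proposition \ref{prop:key} in which $a$ misses $N$ is
contained in \cite[Lemma 4.2]{St}. Finally, the data that we extract from
$\C(N)$ are analogues of the canonical reduction system \cite{BLM,Iv} and of
the active subsurface \cite[Section 2.4]{Man}. On orientable surfaces these are
commensurability invariants of arbitrary subgroups. They come from
Nielsen--Thurston theory, which is not used here.

\section{Preliminaries}
\subsection{Definitions}
We use the terminology of \cite{St}. A \emph{hole} is a boundary component. A
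named surface, such as an annulus, has no punctures unless we mention them, and
Euler characteristics are computed with the punctures deleted.

A \emph{circle} is an unoriented simple closed curve that avoids $\partial M$
and the punctures. It is \emph{generic} if it does not bound a M\"obius strip
or a disk with at most one puncture. A two-sided circle $a$ has two mutually
inverse Dehn twists, and $t_a$ denotes either of them. Thus
$ft_af^{-1}=t_{f(a)}^{\pm1}$.

\begin{definition}
A compact subsurface $N\neq M$ in the interior of $M$ is \emph{generic} if its
boundary components are generic circles of $M$, and no annulus component of $N$
has its core isotopic to a boundary circle of another component.
\end{definition}

This is equivalent to \cite[Definition 3.4]{St}. We allow $N=\emptyset$, except
when $M$ is the Klein bottle, whose mapping class group is finite. Every
component $U$ of $N$ has a hole, so $\M{N}=\prod_U\M{U}$.

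\subsection{Small surfaces}
A \emph{pantalon} is a sphere with three holes and punctures in total, and a
\emph{skirt} is a projective plane with two. In both cases at least one is a
hole. We call annuli, pantalons, skirts and Klein bottles with one hole
\emph{small}. All other components of a generic subsurface $N$ are
\emph{large}, and their union is denoted by $N^+$.

\begin{proposition}[{\cite[Sections 1 and 4]{PR},
\cite[Section 5 and Theorem A.7]{StTw}}]\label{prop:small}
If $U$ is an annulus, a pantalon or a skirt, then the boundary twists generate
a subgroup of finite index in $\M{U}$. If $U$ is a Klein bottle with one hole,
then so do the boundary twist and the twist about a nonseparating two-sided
circle. \qed
\end{proposition}

\begin{definition}
Let $N$ be generic. We write $\C(N)$ for the set of isotopy classes of generic
two-sided circles of $M$ that have a representative in $N$, and $\Gamma(N)$ for
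the set of classes of components of $\partial N$. The set $\B(N)$ of
\emph{basic circles} consists of $\Gamma(N)$ and, for each component that is a
Klein bottle with one hole, the nonseparating circle of Proposition
\ref{prop:small}.
\end{definition}

Lemma \ref{lem:basic} will show that $\B(N)$ involves no choice. When
$N^+=\emptyset$, it is the family of circles listed in
\cite[Corollary 5.2]{St}.

\begin{remark}
Suppose that $\chi(M)\geq0$ and that $N\neq\emptyset$ is generic. None of the
parts into which $\partial N$ cuts $M$ is a disk, so all have Euler
characteristic zero, and by genericity all are annuli. Hence $N$ is a single
annulus, $G(N)=\langle t_a\rangle$ for its core $a$, and $M$ is an annulus, a
torus or a Klein bottle. The annulus and the Klein bottle have only one class
of generic two-sided circles \cite{Lick}. On the torus, the action on homology
shows that twists about nonisotopic circles have no common nontrivial power.
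Also, $t_a$ has infinite order on the annulus and on the torus. So in these
cases commensurable geometric subgroups come from isotopic subsurfaces, and all
our theorems are immediate. \emph{From now on we assume that $\chi(M)<0$.}
\end{remark}

\subsection{Geodesics}
Delete the punctures and give $M$ a complete hyperbolic metric of finite area
with geodesic boundary. By a \emph{geodesic} in $M$ we always mean a simple
closed one. We use the following standard facts; see \cite{Ep} and, for
nonorientable hyperbolic surfaces, \cite[Section 2]{PP}.

Isotopy classes of generic circles correspond bijectively to geodesics, the
components of $\partial M$ included, and we identify the two. Disjoint generic
circles have disjoint or equal geodesics. Finitely many disjoint generic
two-sided circles can be moved by one ambient isotopy to parallel copies of
their geodesics, lying in thin collars. Two distinct geodesics that meet are
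said to \emph{cross}.

A \emph{region} is a component of the complement, in the interior of $M$, of a
finite (possibly empty) family of disjoint geodesics. Its metric completion is
again a hyperbolic surface with geodesic boundary, so the facts above apply
inside it. Every family of disjoint geodesics in a region extends to a maximal
one, which may have one-sided members. A maximal family cuts the region into
\emph{pants}, that is, spheres with three ends.

Let $N$ be generic, and straighten $\partial N$ as above. Each annulus of $N$
becomes a thin annulus along a member of $\Gamma(N)$. Each other component $U$
becomes a region $U^\circ$ of the complement of $\Gamma(N)$ with thin collars
removed. We call $U^\circ$ a \emph{piece} of $N$. A set of pieces determines the
union of the corresponding components up to isotopy, and
\begin{equation}\label{eq:C}
\C(N)=\Gamma(N)\cup\{\text{two-sided geodesics in the pieces of }N\}.
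\end{equation}

\subsection{Properties of circles}

\begin{lemma}\label{lem:cross}
Let $W$ be a region.
\begin{enumerate}
\item Every two-sided geodesic $a\subset W$ is crossed by a geodesic
$b\subset W$.
\item If $W=U^\circ$ for a large component $U$ of a generic subsurface, then
$b$ can be chosen two-sided, and $W$ does contain a two-sided geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $a$ to a maximal family in $W$. If the pants on the two sides of $a$ are
different, then together with $a$ they form a sphere with four ends. Take for
$b$ a geodesic in this sphere that divides the ends into pairs differently from
$a$. It is two-sided and crosses $a$. If the same pants $P$ lie on both sides,
then $P\cup a$ is a torus or a Klein bottle with one end. It contains a circle
meeting $a$ transversely in one point, and we take for $b$ its geodesic. This
proves (1).

For (2), only the second case needs attention. If $W=P\cup a$, then $U$, being
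large, is a torus with one hole, and $b$ is two-sided. Suppose that
$W\neq P\cup a$. The third end of $P$ cannot lie along a one-sided geodesic,
since then $U$ would have no hole. So it lies along a two-sided member $e$ of
the family, with other pants $P'$ beyond it. In the four-ended sphere
$P\cup e\cup P'$, replace $e$ by a geodesic separating the two ends that lie
along $a$. This puts us in the first case.

Finally, if a maximal family in $W$ had no two-sided member, it would not
disconnect $W$, and would leave a single pair of pants. Then $U$ would be a
pantalon, a skirt or a Klein bottle with one hole, according as the family had
$0$, $1$ or $2$ members.
\end{proof}

\begin{lemma}\label{lem:twist}
If a geodesic $c$ crosses a two-sided geodesic $a$, then no nonzero power of
$t_a$ fixes the isotopy class of $c$.
\end{lemma}

\begin{proof}
We work in the universal cover, a convex subset of the hyperbolic plane. The
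lifts of $a$ are lines, any two of which are at least a fixed positive distance
apart. A nontrivial deck transformation has at most one axis, so it preserves
at most one of these lines. Call a triple of lifts of $a$ a \emph{passage} if
some lift of $c$ crosses them consecutively. Up to deck transformations, a
passage is determined by a point of $a\cap c$ (the middle crossing) and a
direction along $c$. Hence there are finitely many orbits of passages.

Fix a passage $(A_-,A,A_+)$, crossed by a lift $C$ of $c$. Represent $t_a$ by a
twist that preserves $a$ and is supported in a thin collar. Let $R_\pm$ be the
component of the complement of the lifted collars that lies between $A$ and
$A_\pm$, and let $T$ be the lift of the twist that is the identity on $R_-$. On
$R_+$ it agrees with a deck translation $\tau\neq1$ along $A$. Since
$\tau(R_+)=R_+$, the map $T^k$ takes our passage to
\[\Pi_k=(A_-,A,\tau^kA_+).\]
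These triples lie in distinct orbits. Indeed, a deck transformation taking
$\Pi_k$ to $\Pi_l$ preserves $A_-$ and $A$, so it is trivial. Then $\tau^{k-l}$
preserves $A$ and $A_+$, so $k=l$.

Suppose that $t_a^k$ fixes the class of $c$. Lifting an isotopy, we find a lift
$C'$ of $c$ at bounded distance from $T^k(C)$. Like $C$, the curve $T^k(C)$
crosses infinitely many lifts of $a$ in each direction, each of them once. So
it goes arbitrarily far to both sides of each line of $\Pi_k$, and therefore
$C'$ crosses all three lines. It crosses them consecutively, because no lift of
$a$ separates $A$ from $A_-$ or from $\tau^kA_+$. Thus $\Pi_k$ is a passage.

Consequently the integers $k$ for which $t_a^k$ fixes the class of $c$ form a
finite subgroup of $\mathbb{Z}$, which must be trivial.
\end{proof}

\section{Subsurfaces and twists}

\begin{proposition}\label{prop:key}
Let $N$ be a generic subsurface, $a$ a generic two-sided circle and $n\neq0$.
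Then $t_a^n\in G(N)$ if and only if $a\in\C(N)$.
\end{proposition}

\begin{proof}
If $a\in\C(N)$, then $t_a\in G(N)$. For the converse we may assume that
$\partial M=\emptyset$. Indeed, if we replace $M$ by its hyperbolic double, the
relation $t_a^n\in G(N)$ persists, because diffeomorphisms and isotopies extend
by the identity. The geodesics $\Gamma(N)$ and the pieces of $N$ do not change,
so $N$ remains generic and, by \eqref{eq:C}, $\C(N)$ does not change.

Suppose that $a\notin\C(N)$. By \eqref{eq:C}, either $a$ crosses some
$c\in\Gamma(N)$, or $a$ lies in a region $W$ of the complement of $\Gamma(N)$
that is not a piece of $N$. In the latter case Lemma \ref{lem:cross}(1) gives a
geodesic $c\subset W$ crossing $a$. In both cases $c$ is isotopic to a circle
disjoint from $N$, so every element of $G(N)$ fixes its class. By Lemma
\ref{lem:twist}, $t_a^n$ does not.
\end{proof}

If two subgroups are commensurable, then every element of one has a nonzero
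power in the other. This gives the following.

\begin{corollary}\label{cor:inv}
If $N_0$ and $N_1$ are generic and $G(N_0)$, $G(N_1)$ are commensurable, then
$\C(N_0)=\C(N_1)$. \qed
\end{corollary}

\section{Virtually abelian geometric subgroups}
For a generic subsurface $N$, let $H(N)\leq G(N)$ be the subgroup generated by
$G(N^+)$ and the twists about the basic circles.

\begin{lemma}\label{lem:basic}
Let $N$ be a generic subsurface.
\begin{enumerate}
\item $H(N)$ has finite index in $G(N)$.
\item The basic circles are exactly the members of $\C(N)$ that cross no other
member. The remaining members are the two-sided geodesics in the pieces of
$N^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\prod_U\M{U}$, replace each small factor by the subgroup of Proposition
\ref{prop:small}. The result has finite index and its image under $i_*$ lies in
$H(N)$. This proves (1).

Let $U$ be a small component of $N$, and let $V$ be a union of disjoint annuli,
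one for each member of $\B(U)$. Then $V$ is generic and $G(V)=H(U)$ has finite
index in $G(U)$. By Corollary \ref{cor:inv}, $\C(U)=\C(V)=\B(U)$. Hence, by
\eqref{eq:C}, $\C(N)$ consists of the basic circles and the two-sided geodesics
in the pieces of $N^+$. The basic circles are disjoint from each other and from
these pieces. Each two-sided geodesic in such a piece crosses another one, by
Lemma \ref{lem:cross}(2).
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{St}}]\label{thm:va}
For a generic subsurface $N$, the group $G(N)$ is virtually abelian if and only
if $N^+=\emptyset$.
\end{theorem}

\begin{proof}
If $N^+=\emptyset$, then $H(N)$ is abelian. Otherwise Lemma \ref{lem:cross}(2)
gives $a,b\in\C(N)$ that cross. If $G(N)$ were virtually abelian, $t_a^n$ would
commute with $t_b^n$ for some $n>0$. Then $t_{b'}^{\pm n}=t_b^n$ for
$b'=t_a^n(b)$. Proposition \ref{prop:key}, applied to an annulus around $b$,
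would give $b'=b$, contrary to Lemma \ref{lem:twist}.
\end{proof}

\section{Commensurability}

\begin{theorem}\label{thm:general}
For generic subsurfaces $N_0$ and $N_1$ of $M$, the following are equivalent:
\begin{enumerate}
\item $G(N_0)$ and $G(N_1)$ are commensurable;
\item $\C(N_0)=\C(N_1)$;
\item $\B(N_0)=\B(N_1)$, and $N_0^+$ is isotopic to $N_1^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary \ref{cor:inv} says that (1) implies (2).

By Lemma \ref{lem:basic}(2), the set $\C(N)$ determines $\B(N)$. The pieces of
$N^+$ are regions of the complement of $\B(N)$. By Lemmas \ref{lem:cross}(2)
and \ref{lem:basic}(2), they are exactly those regions that contain a member of
$\C(N)$. So $\C(N)$ also determines $N^+$ up to isotopy, and (2) implies (3).

If (3) holds, then $H(N_0)=H(N_1)$, and (1) follows from Lemma
\ref{lem:basic}(1).
\end{proof}

\begin{theorem}[{Stukow \cite[Theorem 6.3]{St}}]\label{thm:main}
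Suppose that generic subsurfaces $N_0$ and $N_1$ of $M$ have no component in
common, up to isotopy. Then $G(N_0)$ and $G(N_1)$ are commensurable if and only
if both are virtually abelian and $\B(N_0)=\B(N_1)$.
\end{theorem}

\begin{proof}
Since there is no common component, $N_0^+$ and $N_1^+$ are isotopic exactly
when both are empty. Now apply Theorems \ref{thm:general} and \ref{thm:va}.
\end{proof}

\section{Geometric interpretation}
Condition (3) of Theorem \ref{thm:general} also tells us how the small
components of the two subsurfaces fit together.

\begin{corollary}\label{cor:geom}
Let $N_0$ and $N_1$ be generic subsurfaces.
\begin{enumerate}
\item Suppose that $G(N_0)$ and $G(N_1)$ are commensurable, and that a
component $K$ of $N_0$ is a Klein bottle with one hole, with nonseparating
two-sided circle $a$. Then some component of $N_1$ is isotopic to $K$, to an
annulus around $a$, or to the complement of that annulus in $K$.
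\item Suppose that $N_0$ and $N_1$ have no common component, and that no
component of either is a Klein bottle with one hole. Then $G(N_0)$ and $G(N_1)$
are commensurable if and only if all components are small and, after isotoping
each subsurface, $N_0\cap N_1$ is a union of common boundary circles which
includes the whole boundary of every pantalon and skirt and at least one
boundary circle of every annulus.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The circle $a$ is basic for some component $V$ of $N_1$. If $V$ is not an
annulus, then $V^\circ$, with the basic circle inside it removed if there is
one, is a region of the complement of $\B(N_1)=\B(N_0)$ adjacent to $a$. The
only such region is $K^\circ\setminus a$. So $V^\circ$ is $K^\circ\setminus a$
or $K^\circ$.

(2) By Theorem \ref{thm:general}, commensurability here means that all
components are small and $\Gamma(N_0)=\Gamma(N_1)$. The stated position clearly
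implies this equality. Conversely, if the equality holds, the pieces of $N_0$
and $N_1$ are distinct regions of the complement of one family $\Gamma$. For
each $b\in\Gamma$, each $N_i$ has either an annulus along $b$ or a piece
adjacent to $b$, but not both, and at most one $N_i$ has the annulus. If
neither has it, then $N_0$ and $N_1$ lie on opposite sides of $b$, and we expand
both across the collar until they meet. If $N_i$ has it, we expand $N_{1-i}$,
on each side of $b$ where it is present, until it meets the annulus.
\end{proof}

\begin{remark}
In (2), the union $N_0\cup N_1$ is the subsurface $S$ of
\cite[Theorem 7.1]{St}. The requirement that every annulus be attached to the
other subsurface is not stated there, but it is needed, as two disjoint annuli
with nonisotopic cores show. Part (1) gives the first assertion of
\cite[Theorem 7.3]{St}. The rest of that theorem is a reduction to the
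situation of (2), which Theorem \ref{thm:general} makes unnecessary.
\end{remark}

\section{Commensurator of a geometric subgroup}
As in \cite[Definition 8.2]{St}, let $\Stab^*(N)$ be the group of mapping
classes that preserve the set $\B(N)$ and the isotopy class of $N^+$.

\begin{theorem}[{Stukow \cite[Theorem 8.3]{St}}]\label{thm:comm}
Every generic subsurface $N$ satisfies
\[\Comm(G(N))=\Stab^*(N).\]
\end{theorem}

\begin{proof}
Since $fG(N)f^{-1}=G(f(N))$, this is Theorem \ref{thm:general} applied to $N$
and $f(N)$.
\end{proof}

\end{document}
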